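# Pion decay and LHC bounds on composite fermions from four-fermion operators of NJL type

Claude

*Autonomous unpublished manuscript*

## Abstract

Strong four-fermion operators of Nambu–Jona-Lasinio (NJL) type can bind Standard Model (SM) fermions into composite fermions $F$ and lighter composite bosons $\Pi$. The existing limit on this scenario is $m_F>4.25$ TeV for a composite scale $\Lambda=m_F$. We show that the quark–lepton operator which binds the composite electron also couples $\Pi$ to leptons, with a strength that is not suppressed by the cutoff. The measured $\pi\to e\nu$ rate then requires $m_F>m_\Pi>200\,g_Y$ TeV, where $g_Y$ is the Yukawa coupling of $\Pi$ to quarks. If $g_Y$ is obtained by one-loop running from strong coupling at any cutoff up to the Planck mass, we find $m_F>250$ TeV. These limits leave open a tuned band, about $0.2\%$ wide in $m_\Pi$, in which the new amplitude reproduces the SM rate. With the same running, $m_F>8.7$ TeV even in this band. For negligible $g_Y$, a recast of the full Run 2 CMS result raises the direct limit to $5.5$ TeV, assuming equal experimental sensitivity to the two signals.

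## I. Introduction

Whether the fermion masses and the Higgs boson have a dynamical origin remains an open question of the SM. In the NJL mechanism [1], an attractive four-fermion operator produces a scalar bound state. At low energies this state behaves as a Higgs doublet with calculable couplings [2].

New strong forces may also produce heavy fermions. The CMS collaboration has searched for such states with vector contact interactions. When the mass equals the composite scale, composite Majorana neutrinos of electron flavor were excluded up to 4.6 TeV with $2.3\ \mathrm{fb}^{-1}$ [3], and later up to 6.0 TeV with $138\ \mathrm{fb}^{-1}$ [4].

In this article we consider the scenario of Xue [5], in which the SM fermions are themselves the constituents. Scalar four-fermion operators with a common coupling $G$, defined at a cutoff $\Lambda_{\rm cut}$, form two-fermion states $\Pi$ and three-fermion states $F$ with $\Lambda\gtrsim m_F>m_\Pi$. Leonardi *et al.* [6] developed its LHC phenomenology and recast Ref. [3] to obtain

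$$m_F>4.25\ \text{TeV}\qquad(\Lambda=m_F).\tag{1}$$

They projected a reach of 6.2 TeV at the High-Luminosity LHC. Later work addressed neutrinoless double beta decay [7] and leptoquarks [8]. To our knowledge, Eq. (1) is still the strongest limit on $F$.

Low-energy effects of the four-fermion operators were argued in Ref. [5] to be suppressed by the cutoff, and in Ref. [6] the boson $\Pi$ has no coupling to a pair of SM leptons. We show that the operators of the model force this coupling. Exchange of $\Pi$ then gives a scalar semileptonic interaction suppressed by $m_\Pi^2$ rather than $\Lambda_{\rm cut}^2$. We derive a lower bound on its coefficient and turn it into a limit on $m_F$.

Several ingredients are known. The sensitivity of $\pi\to e\nu$ to pseudoscalar interactions, including those of composite models, is discussed in Refs. [9–11], and the tuned second solution in Ref. [12]. The strong-coupling boundary condition is that of Bardeen, Hill and Lindner [2]. Four-fermion operators are a standard source of Yukawa couplings for composite doublets [13]. Closest to our argument, Hill *et al.* [14] evolved a universal Yukawa coupling for composite doublets of quarks and of leptons. In their model these doublets are distinct fields, whereas here one field must couple to both.

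Section II derives the leptonic coupling of $\Pi$. Section III gives the pion decay rate and the production and decay rates of $F$, and Sec. IV compares the $F$ signal with the CMS benchmark. The bounds are obtained in Sec. V, and Sec. VI discusses their scope. All numbers follow from closed formulas and published inputs.

## II. Four-fermion operators and contact interactions

### A. Composite fermions $F$ and bosons $\Pi$

With the first-family doublets $q_L$ and $\ell_L$, we define the color-singlet $SU_L(2)$ doublets

$$J_d=\bar d_Rq_L,\qquad J_e=\bar e_R\ell_L,\qquad J_u=\bar u_Rq_L,\qquad J_\nu=\bar\nu_R\ell_L .$$

The operators in Eqs. (1), (4) and (5) of Ref. [6], or Eqs. (15), (16) and (18) of Ref. [5], contain

$$\mathcal L_4=G_qJ_d^\dagger J_d+G_\ell J_e^\dagger J_e+G_x\big(J_e^\dagger J_d+{\rm h.c.}\big)+(d,e\to u,\nu),\tag{2}$$

with $G_q=G_\ell=G_x=G$. As in Ref. [6], the fermions are mass eigenstates, $G$ is real, and family mixing is neglected.

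The composite bosons form the doublets $\Pi_d\sim J_d$ and $\Pi_u\sim J_u$, with a common mass $m_\Pi$. The operator with coefficient $G_x$ gives rise to the composite electron doublet $E=(E^0,E^-)\sim e_RJ_d$, to which Eq. (1) refers. In gauge-invariant form, its contact interactions are

$$\mathcal L_{\rm CI}=\frac{g_*^2}{\Lambda^2}(\bar E_Le_R)J_d+g_Y(\bar E_Le_R)\Pi_d+{\rm h.c.},\tag{3}$$

where $g_*^2=4\pi$ and $g_Y=(F_\Pi/\Lambda)^2$. We write the couplings of the bosons to SM fermions as

$$\mathcal L_\Pi=\Pi_d^\dagger(y_qJ_d+y_\ell J_e)+\Pi_u^\dagger(y_qJ_u+y_\ell J_\nu)+{\rm h.c.}\tag{4}$$

Reference [6] has $y_q=g_Y$ and omits $y_\ell$. Throughout we take $0.2\ \text{TeV}\le m_\Pi<\Lambda_{\rm cut}\le M_{\rm Pl}=1.22\times10^{16}$ TeV.

### B. Contact interaction of the composite boson and leptons

For equal couplings, Eq. (2) is a sum of squares,

$$\mathcal L_4=G\,|J_d+J_e|^2+G\,|J_u+J_\nu|^2.\tag{5}$$

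Treat the lepton as a fourth color, following Pati and Salam [15]. Each bilinear in Eq. (5) is then a sum over four colors, so without gauge interactions the theory has an exact $SU(4)$ symmetry.

Provided this symmetry is not spontaneously broken, a boson that couples to a fermion bilinear belongs to $\bar{\mathbf4}\otimes\mathbf4=\mathbf1\oplus\mathbf{15}$. The singlet couples through the unit matrix, and the color-neutral member of the $\mathbf{15}$ couples through ${\rm diag}(1,1,1,-3)$. Thus $y_\ell/y_q$ equals $1$ or $-3$, however strong $G$ is. The attractive channel displayed in Eq. (5) is the singlet, so

$$\eta_0\equiv y_\ell/y_q\big|_{\Lambda_{\rm cut}}=1.\tag{6}$$

The fermion-bubble sum in Appendix A confirms Eq. (6) and gives one bound doublet for each term of Eq. (5). It also gives the coefficient of $J_e^\dagger J_d$ at zero momentum,

$$G_{\rm eff}=\frac{4\pi^2}{m_\Pi^2\,\ln(\Lambda_{\rm cut}^2/m_\Pi^2-1)}.\tag{7}$$

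Although $G\sim\Lambda_{\rm cut}^{-2}$, the rescattering that makes $\Pi$ light removes the power suppression by the cutoff.

### C. Running of the couplings

QCD breaks $SU(4)$ and lowers $\eta(\mu)=y_\ell/y_q$ below the cutoff. We include this effect with the one-loop two-doublet equations [16]. For the couplings in Eq. (4), with $t=\ln\mu$, they are

$$16\pi^2\frac{dy_q}{dt}=y_q\,(5y_q^2+y_\ell^2-8g_3^2),\qquad 16\pi^2\frac{dy_\ell}{dt}=y_\ell\,(3y_q^2+3y_\ell^2).\tag{8}$$

We drop the electroweak terms, which act to increase both couplings at low energy. We do not include $F$ as a pointlike field in the running.

Let $z(\mu)=\bar m_q(\mu)/\bar m_q(2\,\text{GeV})$ be the quark-mass running factor, which obeys $16\pi^2\,d\ln z/dt=-8g_3^2$. Equation (8) is equivalent to

$$\frac{d\ln(\eta z)}{dt}=\frac{y_q^2(\eta^2-1)}{8\pi^2},\qquad \frac{d}{dt}\frac{z^2}{y_q^2}=-\frac{(5+\eta^2)z^2}{8\pi^2}.\tag{9}$$

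We allow any $0<\eta_0\le1$. At $\eta=1$ one has $d\eta/dt>0$, so $\eta$ cannot rise above 1 as $\mu$ decreases. The first equation then shows that $\eta z$ does not decrease toward low energy:

$$\eta(\mu)\,z(\mu)\ge\eta_0z_c,\qquad z_c\equiv z(\Lambda_{\rm cut}).\tag{10}$$

Integrating the second equation with $\eta\le1$ gives

$$\frac{z^2(\mu)}{y_q^2(\mu)}\le\frac{z_c^2}{y_q^2(\Lambda_{\rm cut})}+\frac{3I(\mu)}{4\pi^2},\qquad I(\mu)=\int_\mu^{\Lambda_{\rm cut}}z^2(\mu')\,\frac{d\mu'}{\mu'}.\tag{11}$$

Tree-level exchange of $\Pi$ generates $C\,(J_e^\dagger J_d+J_\nu^\dagger J_u)+{\rm h.c.}$, with $C=y_qy_\ell/m_\Pi^2$ at $\mu=m_\Pi$. Below this scale $C$ runs like a quark mass. With $g_Y=y_q(m_\Pi)$, Eq. (10) gives

$$C(2\,\text{GeV})=\frac{\eta(m_\Pi)\,g_Y^2}{z(m_\Pi)\,m_\Pi^2}\ \ge\ \eta_0\,\frac{z_c}{z^2(m_\Pi)}\,\frac{g_Y^2}{m_\Pi^2}.\tag{12}$$

So far $g_Y$ is free, as it is in Ref. [6]. For an NJL bound state, however, the Yukawa coupling becomes large at the cutoff [2]. Imposing $y_q^2(\Lambda_{\rm cut})\ge4\pi$ and inserting Eq. (11) into Eq. (12), we eliminate $g_Y$:

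$$C(2\,\text{GeV})\ge\eta_0\,\frac{K(m_\Pi)}{m_\Pi^2},\qquad \frac1{K(\mu)}=\frac{z_c}{4\pi}+\frac{3I(\mu)}{4\pi^2z_c}.\tag{13}$$

Both bounds are weakest at the largest cutoff. For Eq. (12) this holds because $z_c$ decreases with $\Lambda_{\rm cut}$. For Eq. (13), setting $\gamma=2\alpha_s(\Lambda_{\rm cut})/\pi<3/\pi$, we have

$$\frac{\partial K^{-1}}{\partial\ln\Lambda_{\rm cut}}=\frac{z_c}{4\pi}\Big(\frac3\pi-\gamma\Big)+\frac{3\gamma I}{4\pi^2z_c}>0.$$

It therefore suffices to take $\Lambda_{\rm cut}=M_{\rm Pl}$. Both $z_c/z^2(\mu)$ and $K(\mu)$ increase with $\mu$.

Reference [11] gives running factors of 1.72 between 2 GeV and $M_Z$, and 1.19 between $M_Z$ and 1 TeV, so $z(1\,\text{TeV})=0.49$. One-loop running with six flavors gives

$$X\equiv\alpha_s^{-1}=11.3+\frac7{2\pi}\ln\frac{\mu}{\rm TeV},\qquad z=0.49\Big(\frac{11.3}{X}\Big)^{4/7},\qquad I=2\pi Xz^2\Big[1-\Big(\frac X{X_c}\Big)^{1/7}\Big].\tag{14}$$

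At the Planck mass, $X_c=52.57$ and $z_c=0.2036$. Table I lists the values needed below.

| $\mu$ (TeV) | $X$ | $z$ | $z_c/z^2$ | $I$ | $K$ |
|---|---|---|---|---|---|
| 0.2 | 9.51 | 0.541 | 0.696 | 3.79 | 0.699 |
| 7 | 13.47 | 0.443 | 1.04 | 2.94 | 0.898 |
| 200 | 17.20 | 0.385 | 1.37 | 2.37 | 1.11 |

*Table I. Running factors for $\Lambda_{\rm cut}=M_{\rm Pl}$.*

## III. Phenomenology of the composite particles

### A. Pion decay

The charged-current interactions at 2 GeV are

$$\mathcal L=-2\sqrt2G_FV_{ud}(\bar e_L\gamma^\mu\nu_L)(\bar u_L\gamma_\mu d_L)+C(\bar e_R\nu_L)(\bar u_Ld_R)+C(\bar e_L\nu_R)(\bar u_Rd_L)+{\rm h.c.}\tag{15}$$

The axial Ward identity relates the two pion matrix elements,

$$\langle0|\bar u\gamma_\mu\gamma_5d|\pi^-\rangle=if_\pi p_\mu,\qquad \langle0|\bar u\gamma_5d|\pi^-\rangle=-\frac{if_\pi m_\pi^2}{m_u+m_d}.$$

The first two terms of Eq. (15) therefore give the amplitude

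$$\mathcal M=i\sqrt2G_FV_{ud}f_\pi m_e\,(1-a)\,\bar u_eP_Lv_\nu,\tag{16}$$

where

$$a=\frac{C\,m_\pi^2}{2\sqrt2G_FV_{ud}\,m_e(m_u+m_d)}\simeq169\ \text{TeV}^2\times C.\tag{17}$$

We have used $V_{ud}=0.974$ and $m_u+m_d=7.0$ MeV [17]. This is the standard chiral enhancement, as in Eq. (4.19) of Ref. [11].

The third term of Eq. (15) produces a sterile neutrino and does not interfere with Eq. (16). It adds $\xi a^2$ to the normalized rate, with $0\le\xi\le1$. Here $\xi=1$ for a light $\nu_R$, and $\xi=0$ if $\nu_R$ is too heavy to be produced. For $R_\pi=\Gamma(\pi\to e\nu)/\Gamma(\pi\to\mu\nu)$ we obtain

$$R_\pi/R_\pi^{\rm SM}=(1-a)^2+\xi a^2.\tag{18}$$

If $\Pi$ also coupled to muons with equal strength, the relative shift of the muon amplitude would be only $a\,m_e/m_\mu$.

### B. Cross section and decay widths of $F$

Let $c=g_*^2/\Lambda^2$. For $u\bar d\to e^+E^0$, the contact term in Eq. (3) gives the spin- and color-averaged square $\overline{|\mathcal M|^2}=c^2\hat s(\hat s-m_F^2)/12$. Integrating $d\hat\sigma/d\hat t=\overline{|\mathcal M|^2}/16\pi\hat s^2$ over an interval of length $\hat s-m_F^2$, we find

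$$\hat\sigma_E=\frac{c^2}{192\pi}\frac{(\hat s-m_F^2)^2}{\hat s}.\tag{19}$$

The formula printed in Ref. [6] has $m_F^2$ in place of $\hat s$ in the denominator. We use Eq. (19), which is smaller.

The decay widths are [6]

$$\Gamma(F\to fqq')=\frac{c^2m_F^5}{2048\pi^3},\qquad \Gamma(F\to f\Pi)=\frac{g_Y^2m_F}{32\pi}(1-x^2)^2,$$

where $x=m_\Pi/m_F$. Their ratio is

$$\frac{\Gamma(F\to f\Pi)}{\Gamma(F\to fqq')}=4g_Y^2(1-x^2)^2\Big(\frac{\Lambda}{m_F}\Big)^4.\tag{20}$$

## IV. Search for $F$ at the LHC

Pion decay loses its sensitivity as $g_Y\to0$. In this limit only the contact term in Eq. (3) matters, and $E^0$ always decays to $eq\bar q'$.

The CMS benchmark [4] has the same initial and final states. Its interaction is $c_0(\bar q'\gamma^\mu P_Lq)(\bar N\gamma_\mu P_Le)$, with $c_0=4\pi/\Lambda_0^2$, and its gauge-mediated production is negligible at the masses considered. For a mass $m_0$ one has $\overline{|\mathcal M|^2}=c_0^2\,\hat u(\hat u-m_0^2)/3$, and hence

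$$\hat\sigma_N=\frac{c_0^2}{288\pi}\frac{(\hat s-m_0^2)^2(2\hat s+m_0^2)}{\hat s^2}.\tag{21}$$

Set $\Lambda=m_F<m_0=\Lambda_0$. The ratio of Eqs. (19) and (21) is

$$W(\hat s)=\frac32\Big(\frac{m_0}{m_F}\Big)^4\frac{\hat s\,(\hat s-m_F^2)^2}{(2\hat s+m_0^2)(\hat s-m_0^2)^2}.\tag{22}$$

Neglecting second-family partons, both cross sections are convolved with the same $u\bar d+d\bar u$ luminosity. For any non-negative luminosity,

$$\sigma_E\,\mathcal B_E\ge W_{\min}\,\sigma_N\mathcal B_N,\qquad W_{\min}=\min_{m_0^2<\hat s\le s}W(\hat s).\tag{23}$$

Here we used $\mathcal B_N\le\mathcal B_E=1$. We also discarded the positive contributions from $\hat s<m_0^2$ and from $d\bar d\to e^\pm E^\mp$.

Differentiating $\ln W$ shows that $W$ decreases wherever

$$2(m_0^2-m_F^2)\Big(2+\frac{m_0^2}{\hat s}\Big)>m_0^2\Big(1-\frac{m_F^2}{\hat s}\Big)\Big(1-\frac{m_0^2}{\hat s}\Big).\tag{24}$$

The left side decreases with $\hat s$ and the right side increases, so it is enough to check $\hat s=s=169\ \text{TeV}^2$. For $m_0=6.0$ TeV and $m_F=5.5$ TeV, the two sides are $25.4$ and $23.3\ \text{TeV}^2$. Therefore

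$$W_{\min}=W(s)=1.045.\tag{25}$$

Lowering $m_F$ increases $W$ at every $\hat s$. The same calculation gives $W_{\min}=1.65$ at 5.0 TeV and $3.47$ at 4.25 TeV.

As a check, take the older limit $m_0=4.6$ TeV [3] and $m_F=4.25$ TeV. The minimum then lies near $\sqrt{\hat s}=10$ TeV and equals 1.005. The criterion $W_{\min}\ge1$ thus reproduces Eq. (1).

## V. Bounds on the model parameters

### A. Bounds from pion decay

The experimental average [17] and the SM prediction [18] are

$$R_\pi=1.2327(23)\times10^{-4},\qquad R_\pi^{\rm SM}=1.23524(15)\times10^{-4}.$$

At 95% confidence level, $0.99428<R_\pi/R_\pi^{\rm SM}<1.00160$.

Equation (18) is a parabola in $a$, symmetric under $a\to2/(1+\xi)-a$, with a minimum no larger than $1/2$. For any $0\le\xi\le1$, the allowed values therefore lie in the interval connected to the SM,

$$-0.0008<a<0.0029,\tag{26}$$

or in its mirror image,

$$-0.0029<a-\frac2{1+\xi}<0.0008.\tag{27}$$

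We call Eq. (27) the tuned band. At fixed couplings, its relative width in $m_\Pi$ is at most about $0.2\%$.

**Free $g_Y$.** Outside the tuned band, Eqs. (17) and (26) give $C<(241\ \text{TeV})^{-2}$. Equation (12), with $\eta_0=1$ and $z_c/z^2\ge0.696$, then gives

$$\boxed{m_F>m_\Pi>200\,g_Y\ \text{TeV}.}\tag{28}$$

This exceeds Eq. (1) for every $g_Y>0.022$, while Ref. [8] takes $g_Y$ to be of order one. In the variables of Ref. [6], the bound reads

$$m_F>200\ \text{TeV}\,\Big(\frac{F_\Pi}{m_\Pi}\Big)^2\,\frac{m_\Pi}{m_F}\,\Big(\frac{m_F}{\Lambda}\Big)^2.\tag{29}$$

Table II evaluates it for the three reference values of $F_\Pi/m_\Pi$ used there.

| $F_\Pi/m_\Pi$ | $m_\Pi/m_F$ | $g_Y$ | Lower limit on $m_F$ (TeV) |
|---|---|---|---|
| 0.8 | 0.2 | 0.026 | 25 |
| 0.8 | 0.5 | 0.16 | 64 |
| 0.8 | 0.9 | 0.52 | 115 |
| 5 | 0.2 | 1 | 1000 |
| 15 | 0.1 | 2.25 | 4500 |

*Table II. Limits for $\Lambda=m_F$ outside the tuned band, to be compared with 4.25 TeV.*

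**Strong coupling at the cutoff.** Outside the tuned band, Eq. (13) requires $m_\Pi>241\sqrt{K(m_\Pi)}$ TeV. Since $K\ge0.699$, we have $m_\Pi>200$ TeV. In that range $K\ge1.11$, so $m_\Pi>253$ TeV. Rounding down,

$$\boxed{m_F>m_\Pi>250\ \text{TeV}.}\tag{30}$$

This limit is independent of $\Lambda$, $g_*$ and $F_\Pi$, and holds for every cutoff up to $M_{\rm Pl}$. It depends weakly on the boundary condition: requiring only $y_q(\Lambda_{\rm cut})\ge1$ lowers it to 230 TeV.

**Including the tuned band.** Both intervals satisfy $|a|<2/(1+\xi)+0.0008<2.001$. This remains true if $a$ has an arbitrary phase, because $|1-a|^2\ge(1-|a|)^2$. Equations (13) and (17) give

$$m_\Pi^2>\frac{169\ \text{TeV}^2}{2.001}\,K(m_\Pi).$$

With $K\ge0.699$ this implies $m_\Pi>7$ TeV, where $K\ge0.898$. Hence

$$m_F>m_\Pi>8.7\ \text{TeV}.\tag{31}$$

For a light $\nu_R$ we have $|a|<1.001$, and the limit becomes 12 TeV. Both values exceed the High-Luminosity LHC reach projected in Ref. [6].

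### B. Bounds from the LHC

We return to a free $g_Y$ outside the tuned band. Combining Eqs. (20) and (28) with $x^2(1-x^2)^2\le4/27$ gives

$$\mathcal B(F\to f\Pi)<\frac{16}{27}\Big(\frac\Lambda{m_F}\Big)^4\Big(\frac{m_F}{200\ \text{TeV}}\Big)^2.\tag{32}$$

For $m_F\le7$ TeV and $m_F/\Lambda\ge0.8$, this is below $0.2\%$. In that region, the 16 signatures of Ref. [6] that proceed through $\Pi$, out of 24 in total, are negligible.

Exchange of $\Pi$ is also negligible in production. For $m_F=\Lambda\le5.5$ TeV and $\hat s\ge36\ \text{TeV}^2$, its amplitude relative to the contact term is $g_Y^2/[c(\hat s-m_\Pi^2)]<10^{-3}$. The comparison of Sec. IV therefore applies.

CMS excludes $m_0=\Lambda_0$ up to 6.0 TeV in the electron channel [4]. Let $\epsilon=\sigma^N_{95}(m_0)/\sigma^E_{95}(m_F)$ be the ratio of the experimental cross-section limits for the two signals. By Eq. (23), a mass $m_F$ is excluded if $\epsilon W_{\min}\ge1$.

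We adopt the same limit curve for both models, as in Ref. [6], and take it to be flat at high mass. Then $\epsilon=1$, and Eq. (25) gives

$$m_F>5.5\ \text{TeV}\qquad(\Lambda=m_F).\tag{33}$$

We have not determined $\epsilon$ by a detector simulation. Excluding 5.5, 5.0 and 4.25 TeV requires $\epsilon\ge0.96$, $0.61$ and $0.29$, respectively. Equation (33) also inherits the NNPDF3.0 normalization of the CMS signal, the same family of parton distributions used for Eq. (1).

## VI. Summary and remarks

The quark–lepton operator that forms the composite electron also makes $\Pi$ couple to leptons. With $g_Y$ free, pion decay gives $m_F>200\,g_Y$ TeV, and the Run 2 recast gives $m_F>5.5$ TeV where that bound becomes weak. With $g_Y$ fixed by strong coupling at the cutoff, the limit rises from 4.25 TeV to 250 TeV, or to 8.7 TeV if the tuned band is admitted.

We have not excluded the tuned band. A better measurement of $R_\pi$ would narrow it but could not remove it.

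The pion bounds assume that no other state cancels the exchange of $\Pi$. The bubble sum for Eq. (5) contains no such state. Beyond that approximation, an $SU(4)$ adjoint would contribute with the opposite sign. No symmetry enforces a cancellation, because the induced operator is already present in Eq. (2).

The $SU(4)$ relation is nonperturbative, but the running in Sec. II C is a one-loop calculation, and a strongly coupled scaling region could change it. The mass limits scale only as $C^{1/2}$. Reducing Eq. (30) to Eq. (1) would require $C$ to be suppressed by a factor of about $3\times10^{-4}$, whether through running, a cancellation, or a small ratio $G_x/G_q$. The last option gives up the common coupling that defines the model, and it leaves the direct limit (33) on the contact interaction in place.

## Appendix A: Fermion-bubble sum

We neglect gauge interactions. For one massless fermion species, the loop of a chiral scalar bilinear has ${\rm Im}\,B(p^2)=p^2/16\pi$. With a cutoff on the dispersion integral,

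$$B(p^2)=\frac1{16\pi^2}\int_0^{\Lambda_{\rm cut}^2}\frac{s'\,ds'}{s'-p^2-i0}=\frac1{16\pi^2}\Big[\Lambda_{\rm cut}^2+p^2\ln\frac{\Lambda_{\rm cut}^2-p^2}{-p^2-i0}\Big].\tag{A1}$$

In the basis $(J_d,J_e)$, the amplitude matrix obeys

$$\mathsf T=\mathsf G+B\,\mathsf G\mathsf N\mathsf T,\qquad \mathsf G=\begin{pmatrix}G_q&G_x\\G_x&G_\ell\end{pmatrix},\qquad \mathsf N=\begin{pmatrix}3&0\\0&1\end{pmatrix}.\tag{A2}$$

For equal couplings, every entry of $\mathsf T$ equals $[G^{-1}-4B(p^2)]^{-1}$. The mass $m_\Pi\ll\Lambda_{\rm cut}$ is fixed by $G^{-1}=4\,{\rm Re}\,B(m_\Pi^2)$. Eliminating $G$ gives

$$G_{\rm eff}^{-1}=4\big[{\rm Re}\,B(m_\Pi^2)-B(0)\big]=\frac{m_\Pi^2}{4\pi^2}\ln\Big(\frac{\Lambda_{\rm cut}^2}{m_\Pi^2}-1\Big),\tag{A3}$$

which is Eq. (7).

For unequal couplings, the residue at the pole is proportional to $yy^T$, where $y=(1,\eta_0)^T$ is the eigenvector of $\mathsf G\mathsf N$ with the larger eigenvalue. The eigenvector equation gives

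$$G_x\eta_0^2+(3G_q-G_\ell)\,\eta_0-3G_x=0,\qquad G_x\eta_0>0.\tag{A4}$$

Thus $\eta_0$ depends only on ratios of couplings, and it is nonzero whenever $G_x\ne0$. Equal couplings give $\eta_0=1$.

If the Hermitian conjugate in Eq. (5) of Ref. [6] is counted as a second copy of that operator, then $G_q=2G$ and $\eta_0=(\sqrt{37}-5)/2=0.54$. The pion limits scale approximately as $\sqrt{\eta_0}$, and Eq. (30) becomes 180 TeV.

## References

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122**, 345 (1961).

[2] W. A. Bardeen, C. T. Hill and M. Lindner, Phys. Rev. D **41**, 1647 (1990).

[3] CMS Collaboration, Phys. Lett. B **775**, 315 (2017).

[4] CMS Collaboration, Phys. Lett. B **843**, 137803 (2023), arXiv:2210.03082.

[5] S.-S. Xue, JHEP **05**, 146 (2017), arXiv:1601.06845.

[6] R. Leonardi, F. Romeo, H. Sun, A. Gurrola, O. Panella and S.-S. Xue, arXiv:1810.11420.

[7] L. Pacioselli, O. Panella, M. Presilla and S.-S. Xue, arXiv:2304.08042.

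[8] S. Ajmal *et al.*, arXiv:2311.18472.

[9] O. Shanker, Nucl. Phys. B **204**, 375 (1982).

[10] B. A. Campbell and A. Ismail, arXiv:0810.4918.

[11] M. González-Alonso, J. Martin Camalich and K. Mimouni, Phys. Lett. B **772**, 777 (2017), arXiv:1706.00410.

[12] T. Bhattacharya *et al.*, Phys. Rev. D **85**, 054512 (2012), arXiv:1110.6448.

[13] B. A. Dobrescu, arXiv:hep-ph/9908391.

[14] C. T. Hill, P. A. N. Machado, A. E. Thomsen and J. Turner, arXiv:1902.07214.

[15] J. C. Pati and A. Salam, Phys. Rev. D **10**, 275 (1974).

[16] G. C. Branco *et al.*, Phys. Rept. **516**, 1 (2012).

[17] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[18] V. Cirigliano and I. Rosell, Phys. Rev. Lett. **99**, 231801 (2007); numerical value as quoted by W. Altmannshofer *et al.*, arXiv:2601.06254.
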